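\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hele-Shaw flow in space-time random media]{Stochastic homogenization of the Hele-Shaw problem in space-time random media in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We homogenize the one-phase Hele-Shaw problem with a random velocity coefficient that oscillates in both space and time and has a finite range of dependence in time. For initial regions bounded by a graph, in any dimension, the free boundary converges almost surely to the unique viscosity solution of a deterministic integro-differential equation. An example shows that ergodicity alone is not enough.
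\end{abstract}

\maketitle

\section{Introduction}

We prove almost sure homogenization of the one-phase Hele-Shaw problem in a medium that varies randomly in both space and time. The Hele-Shaw problem describes a fluid that is driven by pressure into a dry region, and the quantity that oscillates here is the mobility of the front.

Let $n=d+1\ge2$, and write points of $\R^n$ as $X=(x,y)\in\R^d\times\R$. For a positive function $\varphi$ on $\R^d$, set
\[
D_\varphi=\{(x,y):0<y<\varphi(x)\}.
\]
The fluid region $\Omega^\ep_t\subset\{y>0\}$, the pressure $u^\ep$, and the outward normal velocity $V$ of the free boundary are related by
\begin{equation}\label{eq:HS}
\begin{cases}
\Delta u^\ep=0&\text{in }\Omega^\ep_t,\\
u^\ep=1&\text{on }\{y=0\},\\
u^\ep=0,\quad V=g(X/\ep,t/\ep)\,|\nabla u^\ep|&\text{on }\partial\Omega^\ep_t\cap\{y>0\},\\
\Omega^\ep_0=D_{f_0}.
\end{cases}
\end{equation}
The coefficient $g$ is a random continuous function on $\R^n\times\R$, about which we assume the following.
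\begin{enumerate}[({A}1)]
\item For deterministic constants $0<m\le M$ and $\Lambda$, we have $m\le g\le M$ and $|g(X,t)-g(X,s)|\le\Lambda|t-s|$.
\item The law of $g$ is invariant under translations by elements of $\R^n\times\Z$.
\item The restrictions of $g$ to $\{t\le0\}$ and to $\{t\ge1\}$ are independent.
\end{enumerate}
Any finite range of dependence in time reduces to (A3) by scaling. An example is $g=m+(M-m)\min\{1,4\dist(\cdot,\Pi)\}$, with $\Pi$ a Poisson process in $\R^{n+1}$.

We solve \eqref{eq:HS} in the weak sense of Definition \ref{def:weak}. The free boundary need not remain a graph, and it may leave dry islands behind it. It lies between the graphs of
\[
\underline f^\ep(x,t)=\inf\{y>0:(x,y)\notin\Omega^\ep_t\}
\qquad\text{and}\qquad
\overline f^\ep(x,t)=\sup\{y:(x,y)\in\Omega^\ep_t\}.
\]

The limit will be described by an equation for a single graph. Let $U_\varphi$ be the bounded harmonic function in $D_\varphi$ that equals $1$ on $\{y=0\}$ and $0$ on the graph of $\varphi$, and let
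\[
P(\varphi,x)=-\nabla U_\varphi(x,\varphi(x)).
\]
If the front moves with normal velocity $r(-\nabla u)$, then its graph solves
\begin{equation}\label{eq:eff}
\begin{cases}
\partial_tf=\sqrt{1+|\nabla f|^2}\;r\big(P(f(\cdot,t),x)\big)&\text{in }\R^d\times(0,\infty),\\
f(\cdot,0)=f_0.
\end{cases}
\end{equation}
Our main theorem produces such an $r$. We write $r_*$ for its lower semicontinuous envelope. Viscosity solutions of \eqref{eq:eff} are defined in Definition \ref{def:visc}.

\begin{theorem}\label{thm:main}
Assume \textnormal{(A1)--(A3)}. There is a deterministic upper semicontinuous function $r$ on $\R^n\setminus\{0\}$ with
\begin{equation}\label{eq:rprop}
m|p|\le r(p)\le M|p|\qquad\text{and}\qquad r(p)\le r_*(\lambda p)\quad\text{for all }\lambda>1,
\end{equation}
and an event of probability one, on which the following holds. For every $f_0\in BUC(\R^d)$ with $\inf f_0>0$, both $\underline f^\ep$ and $\overline f^\ep$ converge as $\ep\to0$, locally uniformly in $\R^d\times[0,\infty)$, to the unique viscosity solution of \eqref{eq:eff}.
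\end{theorem}

To our knowledge, this is the first homogenization theorem for the Hele-Shaw problem in a medium that is random in both space and time, in any dimension $n\ge2$. The contrast $M/m$ is arbitrary and no mixing in space is assumed. Theorem \ref{thm:r} gives an algebraic rate for the approximation of $r$ by finite cell problems.

\begin{rem}
The closest earlier results compare with Theorem \ref{thm:main} as follows.
\begin{itemize}
\item Kim and Mellet \cite{KM09} treat stationary ergodic coefficients that do not depend on time. In that case integration in time gives an obstacle problem with the explicit coefficient $1/g(X)$, and $r(p)=|p|/\E[1/g]$. When $g$ depends on time, the coefficient is $1/g(X,T(X))$, where $T(X)$ is the unknown arrival time of the front, so it cannot be averaged in advance.
\item Po\v z\'ar \cite{Poz15} treats coefficients that are periodic in space and time, in a more general geometry than ours. His effective velocity has monotonicity properties of the same kind as \eqref{eq:rprop}. The proof compares a solution with its translates by periods, which is not possible in a random medium.
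\item Turanova and Zhang \cite{TZ25} prove stochastic homogenization for a Hele-Shaw problem with oscillations in the interior and at the free boundary, in one space dimension.
\item Assumption (A3) cannot be replaced by ergodicity, or by qualitative mixing in time. See Proposition \ref{prop:counter}.
\end{itemize}
\end{rem}

\subsection{Method of proof}
We take our point of view from Schwab, Tu, and Turanova \cite{STT24}, who build on \cite{CGS19}. They treat a Hele-Shaw or one-phase Muskat front as the solution of a nonlocal Hamilton--Jacobi--Bellman equation for its graph. The analysis then rests on translation invariance and on the global comparison property: if one graph lies above another and they touch, then their pressure gradients at the contact point are ordered.

For \eqref{eq:HS}, translation invariance holds only in law and the front is not a graph. The comparison property survives, because it requires only the \emph{test function} to be a graph. This lets us approach \eqref{eq:HS} as one would approach a Hamilton--Jacobi equation. The usual arguments for such equations need a Lipschitz estimate and a finite speed of propagation, and we have neither. They are replaced as follows.

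First, whatever the shape of the fluid region, the progress it makes in one unit of time in one medium is overtaken in $M/m$ units of time in any other medium. Resampling one time layer of $g$ therefore changes an expected arrival time by a bounded amount. It follows that arrival times at distance $L$ fluctuate by at most about $\sqrt L$.

Second, in a slab of depth $\ell$, a weighted $L^1$ estimate shows that data at horizontal distance $R$ have influence at most of order $e^{Ct-R/\ell}$ at time $t$. We use $t\approx L$, $\ell=L^2$, and $R=L^4$.

Together these determine, with overwhelming probability, how fast a test function can move when it touches the front. Applied to a cell problem at a larger scale, this statement shows that the cell velocities converge. Applied to \eqref{eq:HS}, it shows that the limits of $\overline f^\ep$ and $\underline f^\ep$ are a subsolution and a supersolution of \eqref{eq:eff}. A comparison principle for \eqref{eq:eff} finishes the proof.

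\subsection{Outline of the paper}
Notation is fixed in Section \ref{sec:notation}. Section \ref{sec:flow} contains the deterministic facts about \eqref{eq:HS} and the operator $P$. The function $r$ is constructed in Section \ref{sec:r}. Section \ref{sec:visc} treats viscosity solutions of \eqref{eq:eff} and ends with the proof of Theorem \ref{thm:main}. Section \ref{sec:further} gives the counterexample and states what we leave open. Existence of weak solutions is proved in the Appendix.

\subsection{Literature and earlier results}

\subsubsection{Integro-differential equations for the free boundary}
Chang-Lara, Guillen, and Schwab \cite{CGS19} recast Hele-Shaw problems for graphs as nonlocal parabolic equations. For $r(p)=|p|$, the right side of \eqref{eq:eff} is the operator denoted by $I$ in \cite{STT24}. Regularity for such equations was studied by Abedin and Schwab \cite{AS23}. An earlier theory, with smooth sets as test objects, is due to Cardaliaguet and Rouy \cite{CR06}. Our comparison proof combines the localization used in \cite{STT24} with Ilmanen's interposition lemma \cite{Ilm93}, whose use for nonlocal fronts we take from \cite{CR06}.

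\subsubsection{Weak solutions and homogenization for the Hele-Shaw problem}
The time-integrated formulation goes back to Elliott and Janovsk\'y \cite{EJ81}. Estimates in $L^1$ based on Kato's inequality are classical for elliptic-parabolic equations; see \cite{Ott96}. Periodic homogenization of the free boundary velocity by viscosity methods began with Kim \cite{Kim07}.

\subsubsection{Stochastic homogenization of Hamilton--Jacobi equations}
Martingale bounds for passage times are due to Kesten \cite{Kes93}. They were brought to Hamilton--Jacobi equations by Armstrong, Cardaliaguet, and Souganidis \cite{ACS14}. Armstrong and Cardaliaguet \cite{AC18} showed that concentration for planar fronts can replace the subadditive ergodic theorem, and we follow that strategy. Davini, Saona, and Ziliotto \cite{DSZ25} use a filtration in time for first order equations with a finite range of dependence in time. Our passage to the limit follows Barles and Souganidis \cite{BS91}, and our counterexample adapts a construction of Ziliotto \cite{Zil17}.

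\section{Notation}\label{sec:notation}

\begin{itemize}
\item $BUC(\R^d)$ is the space of bounded, uniformly continuous functions.
\item $|E|$ is the Lebesgue measure of $E$, and $a^+=\max\{a,0\}$.
\item When a half-space or a direction $\nu$ is under discussion, $(x,y)$ denotes orthonormal coordinates adapted to it.
\item $\theta_sg(X,t)=g(X,t+s)$, and $\mathcal F_k$ is the $\sigma$-algebra generated by $g$ on $\{t\le k\}$.
\item $\mathcal K(K)$ is the set of functions $\varphi\ge1/K$ with $\|\varphi\|_{C^{1,1}}\le K$, where the norm includes the supremum of $\varphi$ and of its first derivatives. We use it for functions on $\R^d$ and on $\R^d\times I$, with $I$ an interval.
\item $U_\varphi$ is extended by zero above the graph of $\varphi$.
\item $\Phi(x)=|x|^2/(1+|x|^2)$ is the localizing function of \cite{STT24}.
\item For large $L$, we set $\delta=\delta_L=L^{-1/4}$ and $\eta=\eta_L=\exp(-L^{1/4})$.
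\item Constants $C$ may depend on $n,m,M,\Lambda$, and on the parameters $K$ and $Q$ when these are present. So may the meaning of ``$L$ large''.
\end{itemize}

\section{The Hele-Shaw flow, $S^g_t$, and its properties}\label{sec:flow}

In this section $g$ is a fixed function satisfying (A1), and $\ep=1$. The general case follows from the scaling $u^\ep(X,t)=\ep u(X/\ep,t/\ep)$, which changes the pressure at the bottom. We therefore allow that pressure to be any constant $b>0$.

\subsection{The basic properties}
Let $\HH=\{y>0\}$. A \emph{state} is a connected open set $A$ with $\{0<y<a\}\subset A\subset\{0<y<a'\}$ for some $a,a'>0$.

\begin{definition}[Weak solutions]\label{def:weak}
Let $w$ be continuous on $\overline\HH\times[0,\infty)$ and nondecreasing in $t$, with $w(\cdot,0)=0$ and $w=bt$ on $\partial\HH$. Suppose that, on bounded time intervals, $w$ is bounded and vanishes for large $y$. Put $\Omega_t=A\cup\{w(\cdot,t)>0\}$, and let $\chi_t$ be its indicator function. We call $w$ a weak solution starting from the state $A$ if, for $0\le s<t$, the increment $z=w(\cdot,t)-w(\cdot,s)$ satisfies
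\begin{equation}\label{eq:weak}
\frac{\chi_t-\chi_s}{\max_{[s,t]}g(X,\cdot)}\le\Delta z\le\frac{\chi_t-\chi_s}{\min_{[s,t]}g(X,\cdot)}\qquad\text{in }\HH.
\end{equation}
The pressure is $u=\partial_tw$, and bounds on $u$ are understood after integration in time.
\end{definition}

For a classical solution, $w=\int_0^tu$ satisfies \eqref{eq:weak}. Indeed, $\Delta z$ equals $1/g(X,T(X))$ at points reached at a time $T(X)\in(s,t]$, and is zero elsewhere. We use the same definition in any half-space and from any starting time.

\begin{proposition}[Basic properties]\label{prop:basic}
There is exactly one weak solution starting from each state $A$. Write $S^g_tA=\Omega_t$.
\begin{enumerate}[(i)]
\item We have $0\le u\le b$. For $t>0$, the set $\Omega_t$ equals $\{w(\cdot,t)>0\}$ and is a state. Moreover $S^g_{s+t}=S_t^{\theta_sg}S^g_s$.
\item Consider two weak solutions in the same medium, in half-spaces $\HH_1\supset\HH_2$, with $b_1\le b_2$ and $A_1\cap\HH_2\subset A_2$. Then $\Omega^1_t\cap\HH_2\subset\Omega^2_t$ for all $t$.
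\item If $g_1\le M'$, $g_2\ge m'$, and $M't_1\le m't_2$, then $S^{g_1}_{t_1}A\subset S^{g_2}_{t_2}A$.
\item If $X\in\Omega_t$ and $B_\varrho(X)\subset\HH\setminus\Omega_s$, then $\sup_{B_\varrho(X)}\big(w(\cdot,t)-w(\cdot,s)\big)\ge\varrho^2/(2nM)$.
\item Let $\varphi\in\mathcal K(K)$ be a function of $x$. If $\Omega_t\subset D_\varphi$, then $u\le bU_\varphi$ before time $t$. If $\Omega_t\supset D_\varphi$, then $u\ge bU_\varphi$ after time $t$.
\end{enumerate}
\end{proposition}

Part (v) is the form that the global comparison property takes for us. Part (ii) depends on the following estimate, which is also our substitute for a finite speed of propagation.

\begin{lemma}[Localization]\label{lem:local}
Let $\ell\ge1$, $R\ge2\ell$, and $\mathcal C=\{|x|<R,\ |y|<\ell\}$. Consider two weak solutions in the same medium whose half-spaces contain $\mathcal C$. Suppose that $\chi^1_0\le\chi^2_0$ in $\mathcal C$ and that, during $[0,t]$, we have $u_1\le B$ in $\mathcal C$ and $u_1\le u_2$ on the faces $\{|y|=\ell\}$ of $\mathcal C$. Then
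\[
\int_{\mathcal C\cap\{|x|<\ell\}}(\chi^1_t-\chi^2_t)^+\cos\frac{\pi y}{2\ell}\,dX\le CBt\,R^{d}\,e^{Ct-R/\ell}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Divide $[0,t]$ into steps of length $h$. On a step $[s,s+h]$, let $z_i$ be the increment of $w_i$ and let $v=z_1-z_2$. Write $\chi_i$ and $\chi_i'$ for the indicator functions at times $s$ and $s+h$. By \eqref{eq:weak} and (A1),
\[
\Delta v=\frac{(\chi_1'-\chi_2')-(\chi_1-\chi_2)}{g(\cdot,s)}+e,\qquad|e|\le Ch\sum_{i=1,2}(\chi_i'-\chi_i).
\]
Let $E=\{v>0\}\cup\{\chi_1'>\chi_2'\}$. Since $\chi_i'=1$ wherever $z_i>0$, we have $v\ge0$ and $\chi_1'\ge\chi_2'$ on $E$. The function $v$ is locally in $W^{2,2}$, so $\Delta v=0$ almost everywhere on $\{v=0\}$. Kato's inequality therefore gives $\Delta v^+\ge\mathbf 1_E\Delta v$, and hence
\begin{equation}\label{eq:kato}
\frac{(\chi_1'-\chi_2')^+}{g(\cdot,s)}\le\frac{(\chi_1-\chi_2)^+}{g(\cdot,s)}+\Delta v^++|e|.
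\end{equation}
Take the weight
\[
\phi=\zeta(x)\exp\Big(-\sqrt{1+|x|^2/\ell^2}\Big)\cos\frac{\pi y}{2\ell},
\]
where $\zeta$ is a standard cutoff supported in $\{|x|<R\}$ and equal to $1$ for $|x|\le R-\ell$. The exponent is concave with gradient at most $1/\ell$, so $\Delta\phi\le0$ for $|x|\le R-\ell$. Elsewhere $|\Delta\phi|\le C\ell^{-2}e^{-R/\ell}$. Both $\phi$ and $v^+$ vanish on the faces $\{|y|=\ell\}$, and $v^+\le Bh$. Thus
\[
\int\phi\,\Delta v^+\le\int v^+\Delta\phi\le CBhR^de^{-R/\ell}.
\]
It follows from \eqref{eq:kato} and (A1) that $\mathcal E(s)=\int\phi\,(\chi^1_s-\chi^2_s)^+/g(\cdot,s)$ satisfies
\[
\mathcal E(s+h)\le(1+Ch)\Big(\mathcal E(s)+CBhR^de^{-R/\ell}+\int\phi|e|\Big).
\]
The sum of $|e|$ over all steps is at most $Ch$ at every point. We iterate from $\mathcal E(0)=0$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
Existence is proved in the Appendix, and uniqueness follows from (ii). We use the maximum principle for bounded subharmonic functions in a slab without further comment.

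(i) The increments of $w$ are subharmonic, so $u\le b$. The function $w(\cdot,t)$ is harmonic in the connected set $A$ and positive near $\partial\HH$, so it is positive in $A$. A component of $\{w(\cdot,t)>0\}$ that stays away from $\partial\HH$ would violate the maximum principle. Hence $\Omega_t$ is a state. Finally, $w(\cdot,s+t)-w(\cdot,s)$ is a weak solution starting from $\Omega_s$.

(ii) Apply Lemma \ref{lem:local} in a slab whose bottom is $\partial\HH_2$ and whose top lies above both fluid regions. On the bottom, $u_1\le b_1\le b_2$. Letting $R\to\infty$ gives $\chi^1_t\le\chi^2_t$ almost everywhere in $\HH_2$. Now \eqref{eq:kato} gives $\Delta v^+\ge-|e|$. Summing over the steps, we get $w_1-w_2\le\sum v^+\le Ch\ell^2$. Let $h\to0$.

(iii) Let $z_1=w_1(\cdot,t_1)$ and $z_2=(t_1/t_2)w_2(\cdot,t_2)$, which agree on $\partial\HH$. On $\{z_1>z_2\}$ we have $\Delta z_1\ge(1-\mathbf 1_A)/M'\ge\Delta z_2$. So $z_1\le z_2$.

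(iv) This is the usual nondegeneracy argument for the obstacle problem. The increment $z$ has $z(X)>0$ and $\Delta z\ge1/M$ in $\{z>0\}\cap B_\varrho(X)$. Apply the maximum principle there to $z-|\cdot-X|^2/(2nM)$.

(v) An increment over an interval before $t$ is subharmonic and vanishes outside $\Omega_t$. An increment over an interval after $t$ is nonnegative, and harmonic in $\Omega_t$. Compare each with the appropriate multiple of $U_\varphi$.
\end{proof}

\subsection{The operator $P$}

\begin{lemma}\label{lem:P}
Let $\varphi,\psi,\varphi_j\in\mathcal K(K)$ be functions of $x$.
\begin{enumerate}[(i)]
\item We have $\|U_\varphi\|_{C^{1,1/2}(\overline{D_\varphi})}\le C$. The vector $P(\varphi,x)$ is an outward normal to $D_\varphi$, and $C^{-1}\le|P(\varphi,x)|\le C$.
\item We have $\|U_\varphi-U_\psi\|_{L^\infty}\le C\|\varphi-\psi\|_{L^\infty}$ and $|P(\varphi,x)-(0,1)|\le C\|\varphi-1\|_{C^{1,1}}$.
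\item If $\varphi_j\to\varphi$ locally uniformly and $x_j\to x$, then $P(\varphi_j,x_j)\to P(\varphi,x)$.
\item If $h>0$, then $P(\varphi+h,x)=\lambda P(\varphi,x)$ for some $\lambda\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the boundary Schauder estimate together with Hopf's lemma; see \cite{GT}. The first bound in (ii) follows from (i) and the maximum principle in $D_\varphi\cap D_\psi$. The second is the Schauder estimate for $U_\varphi-(1-y)$. Part (iii) follows from (i), compactness, and the uniqueness of $U_\varphi$.

For (iv), the function $U_{\varphi+h}(x,y+h)$ is harmonic in $D_\varphi$ and vanishes on the graph of $\varphi$. On $\{y=0\}$ it is at most $\lambda_0=1-h/\sup(\varphi+h)$, by comparison with a linear function. It is therefore at most $\lambda_0U_\varphi$.
\end{proof}

\section{The effective velocity, $r$, and its properties}\label{sec:r}

From now on $g$ is random. We fix $Q\ge1$ and consider vectors $p$ with $1/Q\le|p|\le Q$. We write $\nu=p/|p|$ and $y=X\cdot\nu$.

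\subsection{The cell problem}

\begin{definition}\label{def:cell}
The \emph{cell solution} for $(p,L)$ is the weak solution in $\{y>-L^2\}$ with bottom pressure $|p|L^2$ that starts from $\{-L^2<y<0\}$. Its arrival time is $T(X)=\inf\{t>0:X\in\Omega_t\}$. We set
\[
\mu_L(p)=\E\,T(L\nu)\qquad\text{and}\qquad r_L(p)=L/\mu_L(p).
\]
\end{definition}

When $g$ is a constant $\gamma$, the front is flat and reaches height $y$ at time $(y+y^2/(2L^2))/(\gamma|p|)$. Proposition \ref{prop:basic}(iii) therefore gives
\begin{equation}\label{eq:apriori}
\Omega_t\subset\{y<M|p|t\},\qquad\frac{L}{M|p|}\le T(L\nu)\le\frac{L+1/2}{m|p|}.
\end{equation}
By Proposition \ref{prop:basic}(ii), $r_L(\lambda p)$ is nondecreasing in $\lambda$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:r}
The function $r(p)=\limsup_{L\to\infty,\,p'\to p}r_L(p')$ is upper semicontinuous and satisfies \eqref{eq:rprop}. Its lower semicontinuous envelope is $r_*(p)=\liminf_{L\to\infty,\,p'\to p}r_L(p')$. For large $L$, with $\delta=L^{-1/4}$,
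\begin{equation}\label{eq:rate}
(1-4\delta)\,r_L((1-2\delta)p)\le r_*(p)\le r(p)\le(1+4\delta)\,r_L((1+2\delta)p).
\end{equation}
\end{theorem}

We begin with the only place where (A3) is used.

\begin{lemma}[Concentration]\label{lem:conc}
For $L\ge1$ and $s>0$,
\[
\Prob\big(|T(L\nu)-\mu_L(p)|\ge s\big)\le2\exp\big(-s^2/(CL)\big).
\]
\end{lemma}

\begin{proof}
Write $T=T(L\nu)$ and $N=\lceil M/m\rceil$. For a state $A$ containing the initial one, define
\[
\tau(A,g)=\inf\{t>0:L\nu\in S^g_tA\},\qquad\mathcal T(A)=\E\,\tau(A,g),\qquad A^\sharp=S^M_1A.
\]
Here $S^M$ is the flow in the constant medium $M$. The function $\tau$ is measurable (see the Appendix), nonincreasing in $A$, and at most $CL$.

By Proposition \ref{prop:basic}(iii), in every medium,
\begin{equation}\label{eq:sandwich}
A\subset S^g_1A\subset A^\sharp\subset S^g_NA.
\end{equation}
Hence $\tau(A,g)\le N+\tau(A^\sharp,\theta_Ng)$. Taking expectations and using (A2), we get
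\begin{equation}\label{eq:sharp}
\mathcal T(A)-N\le\mathcal T(A^\sharp)\le\mathcal T(A).
\end{equation}

For integers $k\ge0$, let $Y_k=\E[T\mid\mathcal F_k]$ and $Y_k'=\min\{T,k\}+\mathcal T(\Omega_k)$. By the semigroup property,
\[
T=\min\{T,k+1\}+\tau(\Omega_{k+1},\theta_{k+1}g).
\]
By \eqref{eq:sandwich}, the last term lies between $\tau(\Omega_k^\sharp,\theta_{k+1}g)$ and $\tau(\Omega_k,\theta_{k+1}g)$. The sets $\Omega_k$ and $\Omega_k^\sharp$ are $\mathcal F_k$-measurable. By (A2) and (A3), the restriction of $\theta_{k+1}g$ to $\{t\ge0\}$ is independent of $\mathcal F_k$ and has the same law as that of $g$. So \eqref{eq:sharp} gives
\[
-N\le Y_k-Y_k'\le1.
\]
Also, \eqref{eq:sandwich} and \eqref{eq:sharp} give $-N\le Y'_{k+1}-Y_k'\le1$.

Consequently $|Y_{k+1}-Y_k|\le2N+2$, and $|Y_0-\mu_L(p)|\le N$ because $Y_0'=\mu_L(p)$. By \eqref{eq:apriori}, $Y_k=T$ for $k\ge CL$. The lemma follows from Azuma's inequality.
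\end{proof}

\begin{definition}\label{def:good}
A point $(Z,k)\in\Z^n\times\Z$ is \emph{$(p,L)$-good} if the cell solution for $(p,L)$ in the medium $g(Z+\cdot,k+\cdot)$ satisfies, with $\mu=\mu_L(p)$,
\begin{align*}
\big|\{|x|<L^2,\ L\le y<L^2\}\cap\Omega_{\mu-L^{2/3}}\big|&\le\eta,\\
\big|\{|x|<L^2,\ 0\le y\le L\}\setminus\Omega_{\mu+L^{2/3}}\big|&\le\eta.
\end{align*}
\end{definition}

\begin{corollary}\label{cor:good}
For large $L$, each point $(Z,k)$ is $(p,L)$-good with probability at least $1-\eta$.
\end{corollary}

\begin{proof}
By (A2) we may take $(Z,k)=0$. Let $X\cdot\nu\ge L$. Translate the half-space and the initial state by $X-L\nu$, keeping the medium fixed. By Proposition \ref{prop:basic}(ii), the new solution reaches $X$ no later than the old one. By (A2), its arrival time at $X$ has the law of $T(L\nu)$. Thus $T(X)$ is stochastically larger than $T(L\nu)$. In the same way, it is stochastically smaller when $0\le X\cdot\nu\le L$.

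By Lemma \ref{lem:conc} and Fubini's theorem, both measures in Definition \ref{def:good} have expectation at most $CL^{2n}\exp(-L^{1/3}/C)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The velocity at a point of contact}
The next result is local and makes no assumption on the shape of the fluid region.

\begin{proposition}[Contact with a plane]\label{prop:plane}
Let $L$ be large, $|c|\le Q$, and
\[
\mathcal Q=B_{3L^4}(X_0)\times[t_0-L^{5/4},t_0],\qquad\sigma(X,t)=c(t-t_0)-(X-X_0)\cdot\nu.
\]
Consider a weak solution, with $\ep=1$, whose domain contains $\mathcal Q$. Assume that all lattice points within distance $L^4$ of $(X_0,t_0)$ are $((1\pm\delta)p,L)$-good.
\begin{enumerate}[(i)]
\item Suppose that $\Omega_t\subset\{\sigma>-1\}$ and $u\le|p|\sigma^++L^{3/2}$ in $\mathcal Q$, and that $\Omega_{t_0}$ meets $B_1(X_0)$. Then $c\le(1+\delta)\,r_L((1+\delta)p)$.
\item Suppose that $\Omega_t\supset\{\sigma>1\}$ and $u\ge|p|\sigma^+-L^{3/2}$ in $\mathcal Q$, and that $\Omega_{t_0}$ does not contain $B_1(X_0)$. Then $c\ge(1-\delta)\,r_L((1-\delta)p)$.
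\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\mu=\mu_L((1+\delta)p)$, which is comparable to $L$, and suppose that $c>(1+\delta)L/\mu$.

\textbf{Step 1.} Placing a cell solution ahead of the front. Choose $k\in\Z$ with
\[
\mu-L^{2/3}-1\le t_0-k\le\mu-L^{2/3}.
\]
Choose $Z\in\Z^n$ within a bounded distance of $X_0-c(t_0-k)\nu$, with $\sigma(Z,k)\le-1$. We use coordinates centered at $Z$. In them $X_0$ has $|x|\le C$ and $y=c(t_0-k)+O(1)$. Since $\delta L=L^{3/4}$ is much larger than $L^{2/3}$, this height lies in $[L+3,CL]$.

Let $\widetilde\Omega_t$ be the cell solution for $((1+\delta)p,L)$ placed at $Z$ and started at time $k$. Consider the box $\mathcal C=\{|x|<L^4,\ |y|<L^2\}$ during $[k,t_0]$. We have $\Omega_k\cap\mathcal C\subset\widetilde\Omega_k$. The top of $\mathcal C$ does not meet $\Omega_t$. On the bottom,
\[
u\le|p|(L^2+CL)+L^{3/2}\le(1+\delta)|p|L^2.
\]
Also $u\le CL^2$ in $\mathcal C$. Lemma \ref{lem:local}, with $\ell=L^2$ and $R=L^4$, now gives
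\[
|(\Omega_{t_0}\setminus\widetilde\Omega_{t_0})\cap B_2(X_0)|\le L^Ce^{CL-L^2}\le\eta.
\]
Since $(Z,k)$ is good, $|\Omega_{t_0}\cap B_2(X_0)|\le2\eta$.

\textbf{Step 2.} Removing the exceptional set. The function $z=w(\cdot,t_0)-w(\cdot,k)$ is subharmonic, is at most $CL^3$ in $\mathcal C$, and vanishes outside $\Omega_{t_0}$. The mean value inequality gives $z\le CL^3\eta$ in $B_{3/2}(X_0)$. But $B_2(X_0)$ does not meet $\Omega_k$, and $B_1(X_0)$ contains a point of $\Omega_{t_0}$. This contradicts Proposition \ref{prop:basic}(iv) with $\varrho=1/2$.

(ii) Let $\mu=\mu_L((1-\delta)p)$, and suppose that $c<(1-\delta)L/\mu$.

\textbf{Step 1.} Placing a cell solution behind the front. Choose $k\in\Z$ with
\[
\mu+L^{2/3}\le t_0-1-k\le\mu+L^{2/3}+1.
\]
Choose $Z$ as before, but with $\sigma(Z,k)\ge1$. The height of $X_0$ now lies in $[-CL,L-3]$. Let $\widetilde\Omega_t$ be the cell solution for $((1-\delta)p,L)$ placed at $(Z,k)$.

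We have $\widetilde\Omega_k\cap\mathcal C\subset\Omega_k$. On the bottom of $\mathcal C$ we have $u\ge(1-\delta)|p|L^2$. By \eqref{eq:apriori}, $\widetilde\Omega_t$ does not reach the top before time $t_0$. We apply Lemma \ref{lem:local} with the cell solution as the first solution, and use that $(Z,k)$ is good. This gives
\[
|\mathcal B\setminus\Omega_{t_0-1}|\le2\eta,\qquad\text{where }\mathcal B=\{|x|<L^2,\ -L^2<y<L\}.
\]

\textbf{Step 2.} Removing the exceptional set. The function $z=w(\cdot,t_0)-w(\cdot,t_0-1)$ is nonnegative and is at least $|p|L^2/2$ on the bottom of $\mathcal B$. By \eqref{eq:weak}, $\|\Delta z\|_{L^n(\mathcal B)}\le C\eta^{1/n}$.

Let $z_0$ be harmonic in $\mathcal B$, equal to $|p|L^2/2$ on the bottom and to zero on the rest of the boundary. Hopf's lemma, after scaling by $L^2$, gives $z_0\ge1/C$ where $|x|\le L^2/2$ and $y\le L-1$. The Alexandrov--Bakelman--Pucci estimate gives $z\ge z_0-CL^2\eta^{1/n}$. So $z>0$ in $B_1(X_0)$, which is a contradiction.
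\end{proof}

We now pass to graph test functions. Let $\Omega^\ep_t$ be a weak solution with coefficient $g(X/\ep,t/\ep)$ and bottom pressure $b$, in any half-space, with coordinates adapted to that half-space. Let $X_0=(x_0,\varphi(x_0,t_0))$ and $t_0\ge\ep^{3/4}$.

We say that $\varphi$ \emph{almost touches from above} at $(X_0,t_0)$ if $\Omega^\ep_t\subset D_{\varphi(\cdot,t)}$ for $t\in[t_0-\ep^{3/4},t_0]$, and $\Omega^\ep_{t_0}$ meets $B_\ep(X_0)$. It \emph{almost touches from below} if $\Omega^\ep_t\supset D_{\varphi(\cdot,t)}$ for these times, and $\Omega^\ep_{t_0}$ does not contain $B_\ep(X_0)$. We write
\[
V(\varphi)=\partial_t\varphi\big/\sqrt{1+|\nabla\varphi|^2}.
\]

\begin{corollary}[Contact with a graph]\label{cor:graph}
Let $L$ be large and $\ep\le L^{-12}$. Assume that all lattice points within distance $\ep^{-2}$ of the origin are $((1\pm\delta)p,L)$-good. Let $\varphi\in\mathcal K(K)$, $b\le K$, and $|X_0|+t_0\le K$, and suppose that
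\[
|bP(\varphi(\cdot,t_0),x_0)-p|\le L^{-5}.
\]
If $\varphi$ almost touches from above at $(X_0,t_0)$, then $V(\varphi)\le(1+\delta)\,r_L((1+\delta)p)$ at $(x_0,t_0)$. If it almost touches from below, then $V(\varphi)\ge(1-\delta)\,r_L((1-\delta)p)$ there.
\end{corollary}

\begin{proof}
We dilate by $1/\ep$ and check the hypotheses of Proposition \ref{prop:plane}, with $c=V(\varphi)(x_0,t_0)$ and with $Q$ enlarged to exceed $K$. The time interval of $\mathcal Q$ is covered because $\ep L^{5/4}\le\ep^{3/4}$.

In $\mathcal Q$, the dilated graph is within $C\ep L^8$ of its moving tangent plane. The normal of that plane is within $CL^{-5}$ of $\nu$. So the graph is within $C/L$ of $\{\sigma=0\}$, and the hypotheses on the sets follow.

For the pressure, use Proposition \ref{prop:basic}(v) at the last time of $\mathcal Q$ in the first case, and at the first time in the second case. By Lemma \ref{lem:P}(ii), the two resulting harmonic functions differ by at most $CL^{5/4}$ after dilation. By Lemma \ref{lem:P}(i), the dilation of $bU_{\varphi(\cdot,t_0)}$ differs from $|p|\sigma^+$ in $\mathcal Q$ by at most
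\[
C\big(\ep^{1/2}L^6+L^{-1}+L^{5/4}\big).
\]
The total error is less than $L^{3/2}$.
\end{proof}

\subsection{Comparison of scales}

\begin{proposition}\label{prop:scales}
Let $L$ be large, $L^{12}\le L'\le L^{144}$, and $|p'-p|\le L^{-5}/2$. Then
\[
(1-3\delta)\,r_L((1-\delta)p)\le r_{L'}(p')\le(1+3\delta)\,r_L((1+\delta)p).
\]
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:r}]
Any $L'\ge L^{12}$ is the last term of a chain $L=L_0<\dots<L_k$ with $L_j^{12}\le L_{j+1}\le L_j^{144}$. Along the chain, $\sum_{j\ge1}\delta_{L_j}\le2L^{-3}$. Apply Proposition \ref{prop:scales} down the chain, with $2Q$ in place of $Q$, changing the direction of the vector only in the last application. Since $r_L$ is monotone along rays, we obtain
\[
(1-4\delta)\,r_L((1-2\delta)p)\le r_{L'}(p')\le(1+4\delta)\,r_L((1+2\delta)p)
\]
whenever $L'\ge L^{12}$ and $|p'-p|\le L^{-5}/4$.

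Let $\underline r$ denote the lower limit in the statement. The last display is \eqref{eq:rate} with $\underline r$ in place of $r_*$. For $\lambda>1$ and $L$ large, it gives
\[
r(p)\le(1+4\delta)\,r_L(\sqrt\lambda\,p)\le\frac{1+4\delta}{1-4\delta}\,\underline r(\lambda p).
\]
Hence $r(p)\le\underline r(\lambda p)$.

By construction, $r$ is upper semicontinuous, $\underline r$ is lower semicontinuous, and $\underline r\le r$. So $\underline r\le r_*$. Conversely, $r_*(p)\le\liminf_{\lambda\downarrow1}r(p/\lambda)\le\underline r(p)$. The bounds $m|p|\le r(p)\le M|p|$ follow from \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scales}]
Let $\ep=(L')^{-2}\le L^{-24}$. Shrink the cell solution for $(p',L')$ by the factor $\ep$, and measure height from its bottom. It becomes a solution of \eqref{eq:HS} with $f_0=1$ and bottom pressure $b=|p'|$, in the direction of $p'$. The point $(0,1+\ep^{1/2})$ is reached at time $\ep T$, where $\E T=\mu_{L'}(p')$. By \eqref{eq:apriori}, we have $\Omega^\ep_t\subset\{y<1+Mbt\}$, and $\ep T<t^*$ for a deterministic $t^*=C\ep^{1/2}$.

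By Corollary \ref{cor:good}, the goodness hypothesis of Corollary \ref{cor:graph} fails with probability at most $C\ep^{-2(n+1)}\eta\le L^{-4}$. Assume that it holds.

\textbf{Step 1.} A lower bound for $T$. Let $c=(1+2\delta)\,r_L((1+\delta)p)$, and define
\[
\varphi=1+\ep^{2/3}+ct+\ep^{1/4}\Phi(x),\qquad s=\sup\{y-\varphi(x,t):(x,y)\in\Omega^\ep_t,\ t\le t^*\}.
\]
Then $s\le C\ep^{1/2}$. Suppose that $s>0$, and take a point where the supremum is attained up to $\min\{s,\ep\}/2$. At this point $y>\varphi$. Since $y<1+Mbt$, this forces $|x|\le1$ and $t\ge\ep^{3/4}$. So $\varphi+s$ almost touches from above there.

By Lemma \ref{lem:P}(ii), $|bP(\varphi+s,x)-p'|\le C\ep^{1/4}\le CL^{-6}$. Thus Corollary \ref{cor:graph} applies. It contradicts the choice of $c$, because $V(\varphi)\ge(1-C\ep^{1/2})c$. Therefore $s\le0$, and $\ep T\ge(\ep^{1/2}-\ep^{2/3})/c$.

\textbf{Step 2.} An upper bound for $T$. Let $c'=(1-2\delta)\,r_L((1-\delta)p)$, and define
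\[
\varphi=1-\ep^{2/3}+c't-\ep^{1/4}\Phi(x),\qquad s=\sup\{\varphi(x,t)-y:y>0,\ (x,y)\notin\Omega^\ep_t,\ t\le t^*\}.
\]
The points in this supremum have $y\ge1$. So if $s>0$, then $s\le C\ep^{1/2}$, and near-maximizers again have $|x|\le1$ and $t\ge\ep^{3/4}$. Then $\varphi-s$ almost touches from below, and Corollary \ref{cor:graph} contradicts $V(\varphi)\le c'$. Therefore $s\le0$, and $\ep T\le(\ep^{1/2}+\ep^{2/3})/c'$.

\textbf{Step 3.} Conclusion. We have $\ep^{1/6}\le L^{-4}$, and $0\le T\le CL'$ in every medium. Taking expectations gives
\[
(1-CL^{-4})L'/c\le\mu_{L'}(p')\le(1+CL^{-4})L'/c',
\]
which implies the proposition.
\end{proof}

\section{Viscosity solutions for \eqref{eq:eff}, and the proof of Theorem \ref{thm:main}}\label{sec:visc}

\subsection{Definitions}
We use the definition of \cite{CGS19,STT24}, with $C^{1,1}$ test functions and with the usual modification for a discontinuous operator. A \emph{test function} at $(x_0,t_0)$, with $t_0>0$, is an element of some $\mathcal K(K)$ defined on $\R^d\times I$, where $I$ is an interval with $t_0$ in its interior. It touches $f$ from above if $\varphi\ge f$ on $\R^d\times I$ with equality at $(x_0,t_0)$. Touching from below is defined in the same way.

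\begin{definition}\label{def:visc}
Let $f$ be a function on $\R^d\times[0,\infty)$ with $\inf f>0$, bounded on bounded time intervals.
\begin{enumerate}[(i)]
\item $f$ is a \emph{subsolution} of \eqref{eq:eff} if it is upper semicontinuous, $\limsup_{t\to0}\sup_x(f(x,t)-f_0(x))\le0$, $f(\cdot,0)\le f_0$, and
\[
V(\varphi)(x_0,t_0)\le r\big(P(\varphi(\cdot,t_0),x_0)\big)
\]
whenever a test function $\varphi$ touches $f$ from above at $(x_0,t_0)$.
\item $f$ is a \emph{supersolution} if it is lower semicontinuous, $\liminf_{t\to0}\inf_x(f(x,t)-f_0(x))\ge0$, $f(\cdot,0)\ge f_0$, and
\[
V(\varphi)(x_0,t_0)\ge r_*\big(P(\varphi(\cdot,t_0),x_0)\big)
\]
whenever a test function $\varphi$ touches $f$ from below at $(x_0,t_0)$.
\item $f$ is a \emph{viscosity solution} if it is both.
\end{enumerate}
\end{definition}

\subsection{The comparison result}

\begin{proposition}[Comparison]\label{prop:comp}
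Let $r$ be upper semicontinuous and satisfy \eqref{eq:rprop}, and let $f_0\in BUC(\R^d)$. If $f_1$ is a subsolution and $f_2$ is a supersolution of \eqref{eq:eff}, then $f_1\le f_2$.
\end{proposition}

The possible jumps of $r$ are harmless, because raising a graph strictly lowers its pressure gradient, by Lemma \ref{lem:P}(iv). To use this we need one test function for both $f_1$ and $f_2$. It is supplied by Ilmanen's lemma, whose short proof we recall.

\begin{lemma}[Interposition]\label{lem:ilmanen}
Let $F_1\le F_2$ be bounded functions on a Euclidean space, with $F_1+k|\cdot|^2$ convex and $F_2-k|\cdot|^2$ concave. Then there is $\psi$ with $F_1\le\psi\le F_2$ whose gradient is $2k$-Lipschitz.
\end{lemma}

\begin{proof}
Let $G=F_2+k|\cdot|^2$, and let $\psi+k|\cdot|^2$ be the convex envelope of $G$. Then $F_1\le\psi\le F_2$. The envelope at $Y$ is the infimum of the convex combinations $\sum\lambda_iG(Y+Y_i)$ with $\sum\lambda_iY_i=0$. Each of these becomes concave in $Y$ after subtracting $2k|Y|^2$. Hence $\psi-k|\cdot|^2$ is concave, while $\psi+k|\cdot|^2$ is convex.
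\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Suppose that $f_1>f_2$ somewhere. Choose $t^*$ large and $\gamma,h_0>0$ small so that $f_1-f_2-\gamma/(t^*-t)\ge2h_0$ at some point with $t<t^*$. Let
\[
a=\inf f_2,\qquad\beta=2\sup_{t\le t^*}f_1,\qquad\Psi(x,t)=\beta\Phi(x/\rho)+\frac{\gamma}{t^*-t}.
\]

\textbf{Step 1.} Doubling the variables. Maximize
\[
f_1(Y)-\Psi(Y)-f_2(Y')-\frac{|Y-Y'|^2}{2\kappa}
\]
over $Y\in\R^d\times[0,t^*)$ and $Y'\in\R^d\times[0,t^*+1]$. For large $\rho$, the supremum $\mathfrak m$ lies in $[h_0,\beta/2]$. It is attained at some $Y_i=(x_i,t_i)$, $i=1,2$, since the expression is negative for $|x|\ge\rho$. We have $|Y_1-Y_2|^2\le\kappa\beta$ and $\Psi(Y_1)\le\beta$.

By the initial conditions and the uniform continuity of $f_0$, we can fix $\kappa$ small, independently of $\rho$, so that $t_1>0$ and $0<t_2<t^*+1$.

\textbf{Step 2.} A common test function. On all of $\R^{d+1}$, define
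\[
F_1(Y'')=\sup_Y\Big(f_1(Y)-\Psi(Y)-\mathfrak m-\frac{|Y''-Y|^2}{\kappa}\Big),\qquad
F_2(Y'')=\inf_{Y'}\Big(f_2(Y')+\frac{|Y''-Y'|^2}{\kappa}\Big).
\]
Then $F_1\le F_2$. Equality holds at $Y_0=(Y_1+Y_2)/2$, where the supremum and infimum are attained at $Y_1$ and $Y_2$. Also $F_1\le\beta/2$ and $F_2\ge a$. Apply Lemma \ref{lem:ilmanen} to $\max\{F_1,0\}$ and $\min\{F_2,\beta\}$, and put
\[
\varphi=\psi(\cdot-Y_2+Y_0)-|Y_0-Y_2|^2/\kappa.
\]
Then $\varphi\le f_2$, with equality at $Y_2$. Moreover
\[
f_1\le\varphi_1:=\varphi(\cdot-Y_1+Y_2)+h+\Psi,\qquad h=\mathfrak m+\frac{|Y_1-Y_2|^2}{2\kappa}\ge h_0,
\]
with equality at $Y_1$.

Replace $\varphi$ by $\Theta(\varphi)$, where $\Theta$ is a fixed smooth function with $\max\{s,a/2\}\le\Theta(s)\le\max\{s,a\}$. All these relations persist, and now $\varphi\ge a/2$. Thus $\varphi$ and $\varphi_1$ are test functions, with bounds independent of $\rho$.

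\textbf{Step 3.} The limit $\rho\to\infty$. Along a subsequence, in $C^1_{\mathrm{loc}}$,
\[
\varphi(x_2+\cdot,t_2)\to\bar\varphi\qquad\text{and}\qquad\varphi_1(x_1+\cdot,t_1)\to\bar\varphi+\bar h,
\]
where $\bar h\ge h_0$ is a constant. Note that $\partial_t\varphi_1(Y_1)\ge\partial_t\varphi(Y_2)+\gamma/(t^*)^2$. Subtract the two viscosity inequalities, and use Lemma \ref{lem:P}(iii) and the semicontinuity of $r$ and $r_*$. We find
\[
\frac{\gamma}{(t^*)^2}\le\sqrt{1+|\nabla\bar\varphi(0)|^2}\,\Big(r\big(P(\bar\varphi+\bar h,0)\big)-r_*\big(P(\bar\varphi,0)\big)\Big).
\]
By Lemma \ref{lem:P}(iv) and \eqref{eq:rprop}, the right side is not positive. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be given by Theorem \ref{thm:r}.

\textbf{Step 1.} The event. By Corollary \ref{cor:good} and the Borel--Cantelli lemma, the following holds almost surely. For every integer $Q$ and all sufficiently large integers $L$, every lattice point within distance $L^{30}$ of the origin is $((1\pm\delta)p,L)$-good, for every $p\in(L^{-6}\Z)^n$ with $1/Q\le|p|\le Q$.

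Fix such a medium, and let $L=\lfloor\ep^{-1/12}\rfloor$. For small $\ep$, the goodness hypothesis of Corollary \ref{cor:graph} then holds for all these $p$.

\textbf{Step 2.} The half-relaxed limits. The fluid region is nondecreasing in time, and $w\le t$. So Proposition \ref{prop:basic}(iv), after scaling, gives
\[
f_0(x)\le\underline f^\ep(x,t)\le\overline f^\ep(x,t)\le\sup_{|x'-x|\le\varrho}f_0(x')+\varrho,\qquad\varrho=\sqrt{2nMt}.
\]
Let $\overline f$ be the upper limit of $\overline f^\ep(x',t')$, and $\underline f$ the lower limit of $\underline f^\ep(x',t')$, as $(\ep,x',t')\to(0,x,t)$. These functions are semicontinuous, satisfy $\underline f\le\overline f$, and obey the bounds and initial conditions in Definition \ref{def:visc}.

\textbf{Step 3.} $\overline f$ is a subsolution. Let $\varphi$ touch $\overline f$ from above at $(x_0,t_0)$, on a compact time interval $I$. Take a constant $a$ larger than $\sup\varphi$ and than $1+\sup_{\ep}\sup_{\R^d\times I}\overline f^\ep$. Define
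\[
\varphi^\rho=\varphi+(a-\varphi)\,\Phi\big((x-x_0)/\rho\big)+(t-t_0)^2.
\]
Then $\overline f-\varphi^\rho$ has a strict maximum at $(x_0,t_0)$. Also $\overline f^\ep-\varphi^\rho\le-1/2$ for large $|x|$, uniformly in $\ep$. Hence, along a sequence $\ep\to0$, the number $s_\ep=\sup_{\R^d\times I}(\overline f^\ep-\varphi^\rho)$ tends to zero, and it is attained up to $\ep/2$ at points $(x_\ep,t_\ep)\to(x_0,t_0)$.

The function $\varphi^\rho+s_\ep$ almost touches from above at these points. Choose $p_\ep\in(L^{-6}\Z)^n$ within $L^{-5}$ of $P(\varphi^\rho(\cdot,t_\ep)+s_\ep,x_\ep)$. Corollary \ref{cor:graph} gives
\[
V(\varphi^\rho)(x_\ep,t_\ep)\le(1+\delta)\,r_L((1+\delta)p_\ep).
\]
By Lemma \ref{lem:P}(iii) and the definition of $r$, letting $\ep\to0$ yields
\[
V(\varphi)(x_0,t_0)\le r\big(P(\varphi^\rho(\cdot,t_0),x_0)\big).
\]
Now let $\rho\to\infty$, using Lemma \ref{lem:P}(iii) and the upper semicontinuity of $r$.

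\textbf{Step 4.} $\underline f$ is a supersolution. If $\varphi$ touches $\underline f$ from below, take $0<a<\min\{\inf\varphi,\inf f_0\}$ and
\[
\varphi^\rho=\varphi+(a-\varphi)\,\Phi\big((x-x_0)/\rho\big)-(t-t_0)^2,
\]
on an interval short enough that $\varphi^\rho\ge a/2$. With $s_\ep=\sup(\varphi^\rho-\underline f^\ep)$, the function $\varphi^\rho-s_\ep$ almost touches from below at points converging to $(x_0,t_0)$, along a sequence $\ep\to0$. We conclude as in Step 3, using the second part of Corollary \ref{cor:graph} and the formula for $r_*$ in Theorem \ref{thm:r}.

\textbf{Step 5.} Conclusion. Proposition \ref{prop:comp} gives $\overline f\le\underline f$. So the two limits equal one continuous function $f$, and the convergence is locally uniform. This $f$ is a viscosity solution of \eqref{eq:eff}, and it is the only one by Proposition \ref{prop:comp}.
\end{proof}

\section{Further discussion}\label{sec:further}

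\subsection{Ergodicity is not enough}
For coefficients independent of time, stationarity and ergodicity suffice for homogenization \cite{KM09}. This is false once $g$ depends on time. We use long, sparse segments, as Ziliotto did for nonconvex Hamilton--Jacobi equations \cite{Zil17}.

\begin{proposition}\label{prop:counter}
There is a coefficient $g$ that satisfies \textnormal{(A1)} and \textnormal{(A2)} and is mixing under time translations, such that for $f_0=1$, almost surely, $\overline f^\ep(0,1/2)$ has no limit as $\ep\to0$.
\end{proposition}

\begin{proof}
The coefficient will depend only on $(y,t)$. Let $L_j=2^{j^2}$, and let $\Pi_j$, $j\ge1$, be independent Poisson processes in the $(y,t)$-plane with intensities $L_j^{-2}$. Let $\Sigma_j$ be the union of the segments
\[
\{(y_0+c_js,t_0+s):0\le s\le L_j\},\qquad(y_0,t_0)\in\Pi_j,
\]
where $c_j=3/2$ for odd $j$ and $c_j=3$ for even $j$. Put $g_0=1$ and
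\[
g_j=\begin{cases}\min\{g_{j-1},\,1+\dist(\cdot,\Sigma_j)\}&\text{for odd }j,\\ \max\{g_{j-1},\,13-\dist(\cdot,\Sigma_j)\}&\text{for even }j.\end{cases}
\]
Each $g_j$ is $1$-Lipschitz with values in $[1,13]$.

For $i>j$, the set $\Sigma_i$ comes within distance $12$ of $B_{10L_j}(0)$ with probability at most $CL_j/L_i$. These bounds are summable over all pairs $i>j$. So, almost surely, $g=\lim g_j$ exists and equals $g_j$ on $B_{10L_j}(0)$ for all large $j$. As a translation-equivariant function of the Poisson processes, $g$ is stationary and mixing in time.

The front is flat, and its height solves $h'=g(h/\ep,t/\ep)/h$ with $h(0)=1$. Take $\ep=1/L_j$, so that $\ep\Pi_j$ has unit intensity. We apply the second Borel--Cantelli lemma twice.

For infinitely many odd $j$, the set $\ep\Pi_j$ has a point in $(1,1.01)\times(-0.01,0)$. The corresponding segment starts ahead of the front. On it the front would have speed $1/h<3/2$, so the front cannot cross it. Hence $h(1/2)<1.8$.

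For infinitely many even $j$, the set $\ep\Pi_j$ has a point in $(0.95,0.96)\times(-0.01,0)$. The corresponding segment is behind the front at time $0$. On it, for $t\le1/2$, the front would have speed $13/h>3$, so the segment cannot overtake the front. Hence $h(1/2)>2.4$.
\end{proof}

\subsection{What remains open}
By \eqref{eq:rprop}, $r$ is continuous at all but countably many points of each ray. We do not know whether it is continuous everywhere. Uniqueness for \eqref{eq:eff} does not depend on this.

Theorem \ref{thm:r} and Proposition \ref{prop:plane} do not involve the geometry of the initial region. The graph assumption on that region enters through Section \ref{sec:visc}, and we have not carried out the limit for general initial regions. We also have not compared our weak solutions, when they are not classical, with the viscosity solutions of \eqref{eq:HS} used in \cite{Poz15}.

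\appendix

\section{Background results about weak solutions}

We prove the existence statement in Proposition \ref{prop:basic}, and the measurability used in Section \ref{sec:r}.

Let $h=2^{-j}$ and $A_0=A$. Given $A_k$, let $z_k\ge0$ be the bounded solution, vanishing for large $y$, of the obstacle problem
\[
\Delta z_k=\frac{\mathbf 1_{\{z_k>0\}\setminus A_k}}{g(\cdot,kh)}\quad\text{in }\HH,\qquad z_k=bh\quad\text{on }\partial\HH.
\]
It is obtained from the variational solutions in bounded cylinders \cite{Fri82} by exhaustion, and it is unique by the maximum principle. Put $A_{k+1}=A_k\cup\{z_k>0\}$.

Let $w^h$ be the piecewise linear function of time with increments $z_k$, and let $\chi^h_{kh}=\mathbf 1_{A_k}$. Then $0\le\partial_tw^h\le b$, and \eqref{eq:weak} holds whenever $s$ and $t$ are multiples of $h$. The proof of Proposition \ref{prop:basic}(iv) bounds the height of $A_k$ in terms of $A$ and $kh$.

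Take two dyadic step sizes $h'<h$. Inequality \eqref{eq:kato} holds for the two approximations, in either order, on each step of length $h$. The proof of Lemma \ref{lem:local}, with $R\to\infty$, then shows that
\[
\|\chi^h_t-\chi^{h'}_t\|_{L^1(E)}\le C(E,A,b,t)\,h
\]
for bounded sets $E$ and multiples $t$ of $h$. So $\chi^h_t$ converges in $L^1_{\mathrm{loc}}$ to an indicator function $\chi_t$ for every dyadic $t$. Testing \eqref{eq:weak} against a cutoff function shows that $t\mapsto\chi_t$ is Lipschitz in $L^1_{\mathrm{loc}}(\HH)$, so it extends to all times.

By elliptic estimates, a subsequence of $w^h$ converges locally uniformly to some $w$, and \eqref{eq:weak} holds in the limit for all $s<t$. We have $\chi_t=1$ almost everywhere on $\{w(\cdot,t)>0\}$. On $\{w(\cdot,t)=0\}$ we have $\Delta w(\cdot,t)=0$, and hence $\chi_t=\mathbf 1_A$, almost everywhere. Thus $w$ is a weak solution. By uniqueness, the whole sequence converges.

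Finally, restrict to states between two fixed strips. By compactness and uniqueness for the obstacle problem, $w^h(X,t)$ depends continuously on $(\mathbf 1_A,g)$, for convergence in $L^1_{\mathrm{loc}}$ and locally uniform convergence, respectively. Hence $w(X,t)$ is a Borel function of $(\mathbf 1_A,g)$, and it depends only on the values of $g$ during $[0,t]$. Since $w$ is continuous in $(X,t)$, the fluid regions and arrival times are measurable as well.

\end{document}
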